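\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}

\title[A short proof of the hook formula for mobile posets]
{A short proof of the Naruse hook formula\\ for mobile posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mobile poset is a border strip with $d$-complete posets hanging from its
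cells. Park proved a Naruse type hook-length formula that counts its linear
extensions by major index, using a Pieri--Chevalley identity and a refinement
of the theory of $P$-partitions. We give a short direct proof. The hanging
posets only change the weights of the cells of the strip, and the substitution
$T(i,j)=x_j-y_i$ turns a semistandard filling of the strip into a multiset of
cells on a lattice path. Each term of the formula is then a product of
geometric series. We also deduce the inversion index formula for mobile tree
posets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hook-length formulas and their $q$-analogues}
Few families of posets have a closed formula for their number of linear
extensions. Young diagrams have the product formula of
Frame--Robinson--Thrall \cite{FRT}, which Peterson and Proctor extended to
$d$-complete posets. We write $\NN=\{0,1,2,\dots\}$, and $|f|$ for the sum of
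the values of a map $f$.

\begin{theorem}[{Peterson--Proctor \cite{Pro}; see also \cite{KY}}]\label{thm:PP}
Let $Q$ be a $d$-complete poset with hook-lengths $h(v)$. Summing over all
order-reversing maps $g:Q\to\NN$, we have
\[
\sum_{g} q^{|g|}=\prod_{v\in Q}\frac{1}{1-q^{h(v)}}.
\]
\end{theorem}

For skew shapes, Naruse \cite{Nar} replaced the product by a sum of products,
indexed by \emph{excited diagrams}. Morales, Pak and Panova \cite{MPP1} found a
$q$-analogue of his formula for semistandard tableaux.

\subsection{The formulas for mobile posets}
Garver, Grosser, Matherne and Morales \cite{GMM} combined border strips and
$d$-complete posets into \emph{mobile posets}, and asked for a Naruse type
formula for them. The following theorem answers their question. The notation is
recalled in Section~\ref{sec:background}.

\begin{theorem}[{Park \cite[Theorem 1.7]{Park}}]\label{thm:maj}
Let $P=P_{\lambda/\mu}(\mathbf p)$ be a free-standing mobile poset with $n$
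elements. If the labeling $\omega$ is reversed Schur on the border strip and
natural on the hanging posets, then
\begin{equation}\label{eq:maj}
\frac{e_q^{\maj}(P,\omega)}{\prod_{i=1}^n(1-q^i)}
=\prod_{v\in\mathbf p}\frac{1}{1-q^{h(v)}}
\sum_{D\in\E(\lambda/\mu)}q^{w'(D)}
\prod_{u\in[\lambda]\setminus D}\frac{1}{1-q^{h'(u)}},
\end{equation}
where $h'$ is the modified hook-length \eqref{eq:hook} and
$w'(D)=\sum_{u\in\Br(D)}h'(u)$.
\end{theorem}

Multiplying by $\prod_{i=1}^n(1-q^i)$ and letting $q\to1$ gives the formula
for the number of linear extensions \cite[Corollary 1.8]{Park}.

Park's proof is an induction in which both sides are shown to satisfy one
recurrence. On the left this needs a theory of $P$-partitions with a prescribed
last element. On the right it needs the Pieri--Chevalley formula of
\cite{MPP2}, and several identities for the powers of $q$ that appear when that
formula is specialized.

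The proof given here uses no recurrence. The left side of \eqref{eq:maj} counts
semistandard tableaux on the strip with weighted cells (Lemma~\ref{lem:hang}),
and a linear change of variables identifies these tableaux with the terms of
the geometric series on the right (Lemma~\ref{lem:bij}). We quote only two
results, both also used in \cite{Park}. One is Stanley's generating function
for $(P,\omega)$-partitions. The other is Theorem~\ref{thm:PP}, which supplies
the factor in front of the sum and nothing else.

The bijection in Lemma~\ref{lem:bij} is not itself new: it is a case of the
restricted Hillman--Grassl correspondence of \cite{MPP1}, which Morales, Panova
and Park \cite{MPPark} established combinatorially for border strips. Our
contribution is a proof of it that does not involve the Hillman--Grassl
algorithm, and the observation that it yields Theorem~\ref{thm:maj} at once.
See Section~\ref{subsec:HG}.

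Park's second formula, proved in \cite{Park} by another induction, follows from
the first. The labeling $\omega_{\inv}$ and the exponent $p_D$ are defined in
Section~\ref{sec:inv}; Section~\ref{subsec:conv} explains two points where the
statement in \cite{Park} has to be adjusted.

\begin{theorem}[{Park \cite[Theorem 1.9]{Park}}]\label{thm:inv}
Let $P=P_{\lambda/\mu}(\mathbf p)$ be a mobile tree poset with $n$ elements,
and put $w(D)=\sum_{u\in\Br(D)}h(u)$. Then
\[
\frac{e_q^{\inv}(P,\omega_{\inv})}{\prod_{i=1}^n(1-q^i)}
=\prod_{v\in\mathbf p}\frac{1}{1-q^{h(v)}}
\sum_{D\in\E(\lambda/\mu)}q^{w(D)+p_D}
\prod_{u\in[\lambda]\setminus D}\frac{1}{1-q^{h'(u)}}.
\]
\end{theorem}

\subsection{Paper outline}
Section~\ref{sec:background} collects the definitions. Theorem~\ref{thm:maj} is
proved in Section~\ref{sec:maj} and Theorem~\ref{thm:inv} in
Section~\ref{sec:inv}. Section~\ref{sec:final} discusses earlier work and the
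hypotheses.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Border strips and mobile posets}
The cell $(i,j)$ of a Young diagram $[\lambda]$ lies in row $i$ from the top
and column $j$ from the left. Put $\ell=\lambda'_1$ and $k=\lambda_1$. A
\emph{path} is a sequence of cells of $[\lambda]$ going from $(\ell,1)$ to
$(1,k)$ by unit steps north and east.

Let $S=[\lambda/\mu]$ be a \emph{border strip}, that is, a connected skew
diagram without a $2\times2$ square. Rows and columns that miss $S$ play no
role, so we assume, as in \cite{Park}, that there are none. Then $S$ is a path
and $\mu_i=\lambda_{i+1}-1$ for $i<\ell$. In other words,
\begin{equation}\label{eq:rim}
S=\{(i,j)\in[\lambda] : (i+1,j+1)\notin[\lambda]\}.
\end{equation}
We order $S$ by letting each cell cover its east and south neighbors in $S$.

\begin{definition}[{Garver--Grosser--Matherne--Morales \cite{GMM}}]
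A \emph{(free-standing) mobile poset} $P_{\lambda/\mu}(\mathbf p)$ is built
from $S$ and a family $\mathbf p$ of disjoint connected $d$-complete posets, by
making the greatest element of each $Q\in\mathbf p$ covered by one cell of $S$.
We say that $Q$ \emph{hangs} from that cell. If every $Q$ is a rooted tree, the
result is a \emph{mobile tree poset}.
\end{definition}

A product over $v\in\mathbf p$ runs over the elements of all hanging posets.
Let $p_c$ be the total size of the posets hanging from $c\in S$. For
$u=(i,j)\in[\lambda]$, let
\[
R(u)=\{(r,s)\in S : r\ge i,\ s\ge j\}.
\]
This is the part of $S$ from $(\lambda'_j,j)$ to $(i,\lambda_i)$, so its size
is the hook-length $h(u)=\lambda_i-i+\lambda'_j-j+1$. Park's \emph{modified
hook-length} is therefore
\begin{equation}\label{eq:hook}
h'(u):=h(u)+\sum_{c\in R(u)}p_c=\sum_{c\in R(u)}(1+p_c).
\end{equation}

\subsection{Excited diagrams and broken diagonals}
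Let $D\subseteq[\lambda]$. If $(i,j)\in D$ and the cells $(i+1,j)$,
$(i+1,j+1)$, $(i,j+1)$ lie in $[\lambda]\setminus D$, the \emph{excited move}
at $(i,j)$ replaces $(i,j)$ by $(i+1,j+1)$. The set $\E(\lambda/\mu)$ of
\emph{excited diagrams} consists of all $D$ reachable from $[\mu]$ by such
moves.

The \emph{broken diagonals} $\Br(D)$ are defined along the way. The set
$\Br([\mu])$ consists of the cells $(i,j)\in S$ with $j-i=\mu_t-t$ for some
$t<\ell$; these are the last cells of rows $2,\dots,\ell$. The move at $(i,j)$
replaces $(i+1,j+1)$ by $(i+1,j)$ in $\Br(D)$.

For a path $\gamma$, let $\Up(\gamma)$ be the set of cells from which $\gamma$
steps north. The next lemma is known (see \cite{Kre}, \cite[Section 3]{MPP2}
and \cite[Section 2]{MPPark}), and we include a proof for completeness.

\begin{lemma}\label{lem:paths}
The complements $\gamma=[\lambda]\setminus D$ of the excited diagrams are
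exactly the paths, and $\Br(D)=\Up(\gamma)$.
\end{lemma}

\begin{proof}
The complement of $[\mu]$ is the path $S$, and $\Br([\mu])=\Up(S)$. The move at
$(i,j)$ reroutes a path through $(i,j)$ instead of $(i+1,j+1)$. This shifts the
start of one north step from $(i+1,j+1)$ to $(i+1,j)$, as in the rule for
$\Br$.

It remains to reach every path $\gamma\ne S$. Choose
$(i,j)\in\gamma\cap[\mu]$ with $i+j$ minimal. Then $\gamma$ enters $(i,j)$
from the south and leaves it to the east. By \eqref{eq:rim} we may reroute
$\gamma$ through $(i+1,j+1)$, which undoes a move. This increases the sum of
all coordinates, so repeating it leads to $S$.
\end{proof}

\subsection{Labelings and $P$-partitions}
A \emph{labeling} of an $n$-element poset $P$ is a bijection
$\omega:P\to\{1,\dots,n\}$. Reading the labels along a linear extension, from
bottom to top, gives a permutation $\sigma$. For $\stat\in\{\maj,\inv\}$, let
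$e_q^{\stat}(P,\omega)$ be the sum of $q^{\stat(\sigma)}$ over these
permutations.

A labeling of a mobile poset is \emph{reversed Schur} on $S$ if it decreases
along $S$ from $(\ell,1)$ to $(1,k)$. It is \emph{natural on the hanging
posets} if $\omega(v)<\omega(v')$ whenever $v$ lies in a hanging poset and
$v'$ covers $v$ in $P$.

A \emph{$(P,\omega)$-partition} is a map $f:P\to\NN$ such that $f(v)\ge f(v')$
whenever $v<v'$, with strict inequality if $\omega(v)>\omega(v')$. It is enough
to impose this when $v'$ covers $v$.

\begin{theorem}[{Stanley \cite[Theorem 3.15.7]{EC1}}]\label{thm:Stanley}
Summing over all $(P,\omega)$-partitions $f$, we have
\[
\sum_f q^{|f|}=\frac{e_q^{\maj}(P,\omega)}{\prod_{i=1}^n(1-q^i)}.
\]
\end{theorem}

\section{The major index $q$-analogue}\label{sec:maj}

Let $\SSYT(S)$ be the set of fillings $T:S\to\NN$ that increase weakly along
rows and strictly down columns. We give $T$ the weight
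\[
\|T\|=\sum_{c\in S}(1+p_c)\,T(c).
\]

\begin{definition}
A \emph{hook sequence} is a sequence $C=(u_1,\dots,u_N)$, $N\ge0$, of cells
$u_t=(i_t,j_t)$ of $[\lambda]$ that meets each of the rows $2,\dots,\ell$ and
satisfies
\begin{equation}\label{eq:mono}
i_1\ge\dots\ge i_N,\qquad j_1\le\dots\le j_N.
\end{equation}
It defines a filling of $S$ by $T_C(c)=\#\{t : c\in R(u_t)\}$.
\end{definition}

By \eqref{eq:hook}, this filling has weight
\begin{equation}\label{eq:weight}
\|T_C\|=h'(u_1)+\dots+h'(u_N).
\end{equation}

\begin{example}
Let $\lambda/\mu=2221/11$, with four elements hanging from each of $(4,1)$ and
$(2,2)$ (compare \cite[Example 4.1]{Park}). For
$C=\bigl((4,1),(3,1),(3,1),(2,2),(1,2)\bigr)$ we have
\[
h'=\begin{matrix}13&7\\12&6\\7&1\\5&\end{matrix}
\qquad\qquad
T_C=\begin{matrix}\cdot&1\\ \cdot&2\\2&4\\3&\end{matrix}
\]
and $\|T_C\|=5\cdot3+2+4+5\cdot2+1=32=5+7+7+6+7$. The sequence lies on the
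path complementary to $D=\{(1,1),(3,2)\}$ and contains
$\Br(D)=\{(4,1),(3,1),(2,2)\}$. It gives the monomial $q^{18}q^7q^7$ in the
term of \eqref{eq:maj} indexed by $D$.
\end{example}

The theorem rests on two lemmas, proved in Sections~\ref{subsec:hang}
and~\ref{subsec:bij}.

\begin{lemma}\label{lem:hang}
Under the hypotheses of Theorem~\ref{thm:maj},
\[
\frac{e_q^{\maj}(P,\omega)}{\prod_{i=1}^n(1-q^i)}
=\prod_{v\in\mathbf p}\frac{1}{1-q^{h(v)}}\sum_{T\in\SSYT(S)}q^{\|T\|}.
\]
\end{lemma}

\begin{lemma}\label{lem:bij}
The map $C\mapsto T_C$ is a bijection from hook sequences to $\SSYT(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
By \eqref{eq:mono}, we may view a hook sequence $C$ as a multiset of cells.
There is exactly one path $\gamma$ such that $C$ lies on $\gamma$ and contains
every cell of $\Up(\gamma)$. Indeed, $\gamma$ must leave each row $i\ge2$ at
the rightmost cell of $C$ in that row, and by \eqref{eq:mono} this rule does
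define a path containing $C$. Conversely, any finite multiset on a path
$\gamma$ that contains $\Up(\gamma)$ is a hook sequence. Hence
Lemma~\ref{lem:bij} and \eqref{eq:weight} give
\[
\sum_{T\in\SSYT(S)}q^{\|T\|}
=\sum_{\gamma}\ \prod_{u\in\Up(\gamma)}q^{h'(u)}
\prod_{u\in\gamma}\frac{1}{1-q^{h'(u)}}.
\]
By Lemma~\ref{lem:paths} this is the sum in \eqref{eq:maj}, and
Lemma~\ref{lem:hang} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hang}}\label{subsec:hang}
By Theorem~\ref{thm:Stanley}, the left side counts $(P,\omega)$-partitions $f$.
Since $\omega$ is reversed Schur, the covers within a row of $S$ give weak
inequalities and those within a column give strict ones. Together they say that
$T=f|_S$ lies in $\SSYT(S)$. The other covers say that, for each $Q$ hanging
from a cell $c$, we have $f|_Q=T(c)+g$ with $g:Q\to\NN$ order-reversing. For
fixed $T$ the maps $g$ are chosen independently, so by Theorem~\ref{thm:PP}
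each $Q$ contributes the factor
\[
q^{|Q|\,T(c)}\prod_{v\in Q}\frac{1}{1-q^{h(v)}}.
\]
The product of $q^{|T|}$ with all the powers $q^{|Q|\,T(c)}$ is $q^{\|T\|}$.
\qed

\subsection{Proof of Lemma~\ref{lem:bij}}\label{subsec:bij}
We show that both sets are parametrized by the integer vectors $(x,y)$ with
\begin{equation}\label{eq:xy}
x_1\le\dots\le x_k,\qquad y_1>\dots>y_\ell=0,\qquad
x_j\ge y_i\ \text{ for all }(i,j)\in S.
\end{equation}

\emph{Tableaux.} Each step of $S$ enters a new row or a new column. So, solving
for one unknown at a time, we can write any integer filling of $S$ uniquely as
\[
T(i,j)=x_j-y_i,\qquad y_\ell=0.
\]
The step from column $j$ to column $j+1$ raises $T$ by $x_{j+1}-x_j$, and the
step from row $i+1$ to row $i$ lowers it by $y_i-y_{i+1}$. Thus $T\in\SSYT(S)$
if and only if \eqref{eq:xy} holds.

\emph{Hook sequences.} For a sequence $C$ of cells in the $\ell\times k$
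rectangle satisfying \eqref{eq:mono}, put
\[
x_j=\#\{t : j_t\le j\},\qquad y_i=\#\{t : i_t>i\}.
\]
A monotone sequence is specified by how often it takes each value. So this is a
bijection onto the vectors with $0\le x_1\le\dots\le x_k$ and
$x_k\ge y_1\ge\dots\ge y_\ell=0$, where $N=x_k$, and
\begin{equation}\label{eq:iff}
j_t\le j\iff t\le x_j,\qquad\qquad i_t\le i\iff t>y_i.
\end{equation}
The sequence meets all of the rows $2,\dots,\ell$ if and only if the $y_i$ are
distinct. By \eqref{eq:rim}, a cell of the rectangle is outside $[\lambda]$ if
and only if it is strictly south and strictly east of some $(i,j)\in S$. For
$u_t$ this means $x_j<t\le y_i$. So $C$ lies in $[\lambda]$ if and only if
$x_j\ge y_i$ for all $(i,j)\in S$. At the two ends of $S$ these inequalities
read $x_1\ge0$ and $x_k\ge y_1$. Hence the hook sequences correspond exactly to
the solutions of \eqref{eq:xy}.

Finally, \eqref{eq:iff} gives $T_C(i,j)=\#\{t : y_i<t\le x_j\}=x_j-y_i$, so $C$
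and $T_C$ have the same parameters. \qed

\section{The inversion index $q$-analogue}\label{sec:inv}

Now let $P$ be a mobile tree poset. A \emph{forest} is a poset in which each
element is covered by at most one other. Its labeling $\omega$ is a
\emph{postorder} if, for every $v$, the labels of the elements $v'\le v$ form
an interval of integers ending at $\omega(v)$. We need one more known result.

\begin{theorem}[{Bj\"orner--Wachs \cite[Theorems 1.1 and 1.2]{BW}}]\label{thm:BW}
If $F$ is a forest with a postorder labeling $\omega$, then
$e_q^{\inv}(F,\omega)=e_q^{\maj}(F,\omega)$.
\end{theorem}

Define a labeling $\omega_0$ of $P$ by walking along $S$ from $(1,k)$ to
$(\ell,1)$ and assigning $1,2,\dots$ in turn. At each cell, label its trees one
after another, each in postorder, and then the cell itself. The labeling
$\omega_{\inv}$ is defined in the same way, except that the cells of each
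column are labeled, from top to bottom, only after all the trees of that column.
Let $\pi_j$ be the total size of the trees hanging in columns $j,\dots,k$, and
put
\begin{equation}\label{eq:pD}
p_D=\sum_{(i,j)\in[\lambda]\setminus D}\pi_j-\sum_{(i,j)\in S}\pi_j.
\end{equation}

The following lemma is proved by the folding method of \cite[Section 3]{GMM}.

\begin{lemma}\label{lem:equi}
We have $e_q^{\inv}(P,\omega_0)=e_q^{\maj}(P,\omega_0)$.
\end{lemma}

\begin{proof}
Let $V$ be the set of covers between two cells in the same column. For
$A\subseteq V$, form $F_A$ from the Hasse diagram of $P$ by reversing the
covers in $A$ and deleting those in $V\setminus A$. Inclusion--exclusion over
the violated covers gives, for either statistic,
\[
e_q^{\stat}(P,\omega_0)=\sum_{A\subseteq V}(-1)^{|A|}\,e_q^{\stat}(F_A,\omega_0).
\]
In $F_A$, a cell can be covered only by the next cell of the walk. So $F_A$ is
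a forest with postorder $\omega_0$, and Theorem~\ref{thm:BW} applies to each
term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The labelings $\omega_0$ and $\omega_{\inv}$ order two elements differently
exactly when one is an element $v$ of a tree hanging from a cell $c$, and the
other is a cell $c'$ of $S$ strictly above $c$ in its column. Since $v<c'$ in
$P$, such a pair is an inversion of every linear extension under $\omega_0$,
and of none under $\omega_{\inv}$. If $K$ is the number of these pairs,
Lemma~\ref{lem:equi} gives
\[
e_q^{\inv}(P,\omega_{\inv})=q^{-K}e_q^{\maj}(P,\omega_0).
\]
Theorem~\ref{thm:maj} applies to $\omega_0$, so it remains to check that
$w'(D)-w(D)=K+p_D$, that is,
\[
\sum_{u\in\Br(D)}\ \sum_{c\in R(u)}p_c=K+p_D.
\]
If $u\in\Br([\mu])$ and $c'$ is the cell just above $u$, then $R(u)$ consists
of the cells of $S$ strictly below $c'$ in its column. This proves the case
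$D=[\mu]$. A move at $(i,j)$ replaces $R(i+1,j+1)$ by $R(i+1,j)$. This adds all
of column $j$ of $S$, because $(i,j)\in[\mu]$ by \eqref{eq:rim}. So the move
increases both sides by $\pi_j-\pi_{j+1}$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Relation with the Hillman--Grassl correspondence}\label{subsec:HG}
The Hillman--Grassl correspondence \cite{HG} turns a reverse plane partition
into a multiset of cells $u$, each of which contributes $1$ to the sum of every
diagonal meeting $R(u)$ \cite{Gan}. Morales, Pak and Panova
\cite[Section 7]{MPP1} showed, partly by algebraic means, that it sends skew
semistandard tableaux bijectively to the multisets that avoid an excited
diagram and contain its broken diagonals. The algebraic part was removed for
border strips in \cite{MPPark}. A filling of $S$ is determined by its diagonal
sums, so $C\mapsto T_C$ is the inverse of that bijection.

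Two other ingredients are classical. Recovering $C$ from its row and column
counts is the corner rule for transportation problems. The shift
$f|_Q=T(c)+g$ is the usual way to count $P$-partitions of rooted trees and of
slant sums of posets.

\subsection{Other hanging posets and labelings}
In Section~\ref{subsec:hang}, the poset $Q$ may be any finite poset with a
greatest element $r$, labeled in any way. Put $\varepsilon=1$ if
$\omega(r)>\omega(c)$, and $\varepsilon=0$ otherwise. Then
$f|_Q=T(c)+\varepsilon+g$ for a $(Q,\omega)$-partition $g$. So \eqref{eq:maj}
holds with the hook product of $Q$ replaced by
$q^{\varepsilon|Q|}\sum_g q^{|g|}$, and with the same sum over excited
diagrams. This also shows that the word ``natural'' in Theorem~\ref{thm:maj}
must include the covers that attach the hanging posets to $S$.

\subsection{The conventions in Theorem~\ref{thm:inv}}\label{subsec:conv}
The labels that $\omega_{\inv}$ gives to the cells of $S$, and the expression
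\eqref{eq:pD}, are those used in the proof in \cite[Section 6.2]{Park}. Our
statement differs from the one printed there in two respects, neither of which
concerns Theorem~\ref{thm:maj}.

First, we label the trees in postorder, since an arbitrary natural labeling is
not enough. The tree with covers $1<3$, $3<4$, $2<4$ has $e_q^{\inv}=1+2q$,
while the hook product is $1+q+q^2$.

Second, \eqref{eq:pD} is rewritten in \cite{Park} as
$\sum_{(i,j)\in[\mu]\setminus D}(\pi_j-\pi_{j+1})$, which misses the cells that
are vacated and later refilled. Take $\lambda/\mu=333/22$ with one element
hanging in column $2$, and let $D$ be the southeast $2\times2$ square. Then
that sum is $1$, while $p_D=2$.

\begin{thebibliography}{99}

\bibitem{BW}
A.~Bj\"orner and M.~L. Wachs.
\newblock $q$-hook length formulas for forests.
\newblock {\em J. Combin. Theory Ser. A}, 52(2):165--187, 1989.

\bibitem{FRT}
J.~S. Frame, G.~de~B. Robinson, and R.~M. Thrall.
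\newblock The hook graphs of the symmetric group.
\newblock {\em Canad. J. Math.}, 6:316--324, 1954.

\bibitem{Gan}
E.~R. Gansner.
\newblock The Hillman--Grassl correspondence and the enumeration of reverse
plane partitions.
\newblock {\em J. Combin. Theory Ser. A}, 30:71--89, 1981.

\bibitem{GMM}
A.~Garver, S.~Grosser, J.~P. Matherne, and A.~H. Morales.
\newblock Counting linear extensions of posets with determinants of hook
lengths.
\newblock {\em SIAM J. Discrete Math.}, 35(1):205--233, 2021.

\bibitem{HG}
A.~P. Hillman and R.~M. Grassl.
\newblock Reverse plane partitions and tableau hook numbers.
\newblock {\em J. Combin. Theory Ser. A}, 21:216--221, 1976.

\bibitem{KY}
J.~S. Kim and M.~Yoo.
\newblock Hook length property of $d$-complete posets via $q$-integrals.
\newblock {\em J. Combin. Theory Ser. A}, 162:167--221, 2019.

\bibitem{Kre}
V.~Kreiman.
\newblock Schubert classes in the equivariant $K$-theory and equivariant
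cohomology of the Grassmannian.
\newblock arXiv:math/0512204, 2005.

\bibitem{MPP1}
A.~H. Morales, I.~Pak, and G.~Panova.
\newblock Hook formulas for skew shapes I. $q$-analogues and bijections.
\newblock {\em J. Combin. Theory Ser. A}, 154:350--405, 2018.

\bibitem{MPP2}
A.~H. Morales, I.~Pak, and G.~Panova.
\newblock Hook formulas for skew shapes II. Combinatorial proofs and
enumerative applications.
\newblock {\em SIAM J. Discrete Math.}, 31(3):1953--1989, 2017.

\bibitem{MPPark}
A.~H. Morales, G.~Panova, and G.~Park.
\newblock Minimal skew semistandard tableaux and the Hillman--Grassl
correspondence.
\newblock arXiv:2311.09209, 2023.

\bibitem{Nar}
H.~Naruse.
\newblock Schubert calculus and hook formula.
\newblock Talk at the 73rd S\'eminaire Lotharingien de Combinatoire, Strobl,
2014.

\bibitem{Park}
G.~Park.
\newblock Naruse hook formula for linear extensions of mobile posets.
\newblock {\em Electron. J. Combin.}, 29(3):P3.57, 2022.
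\newblock Citations refer to the version arXiv:2104.11166.

\bibitem{Pro}
R.~A. Proctor.
\newblock $d$-complete posets generalize Young diagrams for the hook product
formula: partial presentation of proof.
\newblock {\em RIMS K\^oky\^uroku}, 1913:120--140, 2014.

\bibitem{EC1}
R.~P. Stanley.
\newblock {\em Enumerative Combinatorics, Volume 1}.
\newblock Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
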